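\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\Poi{{\mathcal P}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\kk{{\mathfrak k}}
\def\cc{{\mathfrak c}}
\def\bA{{\mathbf A}}
\def\ba{{\mathbf a}}
\def\bp{{\mathbf p}}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Im{\mathrm{Im}\,}
\def\Ad{\mathrm{Ad}\,}
\def\supp{\mathrm{supp}\,}
\def\Spin{\mathrm{Spin}}
\def\free{\mathrm{free}}
\def\dual{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Massless particles decouple in scale covariant nets}
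\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Haag-Kastler nets in three or more spacetime dimensions which are covariant under one nontrivial dilation, and prove that the massless particle species preserved by the dilation are created by a free subnet. For arbitrary helicities and multiplicities, the free part is a tensor factor of the wedge algebras and of the dual net. It is a tensor factor of the net itself if the net is Haag dual, or conformal in four dimensions.
\end{abstract}

\section{Introduction}
Massless particles are not expected to interact in a theory without a length scale. If they are created by a covariant field of definite scaling dimension, the reason is that this field obeys the wave equation \cite{Weinberg12}. In the operator-algebraic approach no such field is given. One only knows that some local observables create states with a massless component, and the free field has to be recovered from them. In this paper we recover it for scale covariant nets in any dimension $d\ge3$, and prove that it decouples.

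Buchholz and Fredenhagen showed that dilation invariance makes the S-matrix of massless particles trivial \cite{BF77}, and Baumann identified scalar Wightman fields with trivial S-matrix as Wick polynomials, under asymptotic completeness \cite{Baumann82}. The result closest to ours is due to Tanimoto \cite{Tanimoto14}. He proved that in a four-dimensional \emph{conformal} net the massless particles are generated by a free subnet, and that this subnet is a tensor factor if there are finitely many species, all of them \emph{scalar}. Decoupling for other helicities was left open. His argument for decoupling, which follows \cite{CC01,BNRT07}, needs the split property of the free net and the absence of DHR sectors. The split property has since been proved for each helicity \cite{LMPR19}, but it is not available for arbitrary multiplicities. Conformal symmetry enters \cite{Tanimoto14} through the modular groups of double cones, and it is not a consequence of scale symmetry in general \cite{ENR11}. In four dimensions the preprint \cite{OpenAI26} (see also \cite{Nakayama26}) derives local conformal Ward identities from a dilatation current and a discrete spectrum of dimensions, but not a conformal action on the net.

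We add to the usual axioms only covariance under a single dilation. Our massless particle space $\H_1$ is spanned by the nontrivial irreducible subrepresentations of the Poincar\'e group which are invariant under this dilation. It contains every massless finite helicity representation that has finite multiplicity, and in a four-dimensional conformal net it is the whole massless spectrum. We prove that $\H_1$ is generated by a free subnet, and that the Hilbert space, the wedge algebras and the dual net factorize (Theorem \ref{th:main}). Helicities and the number of species are unrestricted. We do not assume the split property, the Bisognano-Wichmann property or asymptotic completeness. For conformal nets the local algebras themselves factorize (Corollary \ref{cr:conformal}), which solves the decoupling problem of \cite{Tanimoto14}.

Two natural strengthenings are false. The space $\H_1$ cannot be replaced by the whole mass zero subspace (Proposition \ref{pr:ex1}), and the local algebras need not factorize in the absence of duality (Proposition \ref{pr:ex2}). The condition $d\ge3$ is also necessary, as chiral nets in two dimensions need not be free.

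The proof does not use scattering theory. We contract a local observable onto a lightlike segment by a dilation combined with a boost, and add up its transverse translates with the normalization of the central limit theorem. Only the massless component survives, and the operators stay in a bounded region. The idea that a null plane selects the free fields, which have minimal twist, is known from \cite{Driessler77,BCFM15}; see \cite{MTW22} for free nets on null planes. To control the limit we adapt the energy bounds of Buchholz \cite{Buchholz90} and the Jost-Schroer argument in its massless version \cite{Pohlmeyer69}. Our use of a rotation by $\pi$ to obtain wedge duality is inspired by \cite{Morinelli18,DM20}. Superselection theory is replaced by a direct estimate, which shows that local operators create only finitely many soft particles. The last step is the theorem of Ge and Kadison \cite{GK96}, as in \cite{CC01,Tanimoto14}.

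Section \ref{preliminaries} fixes the framework. The free fields are constructed in Section \ref{null}, and decoupling is proved in Section \ref{decoupling}. Section \ref{examples} contains the counterexamples, and Section \ref{open} lists what remains open.

\section{Preliminaries}\label{preliminaries}
\subsection{Scale covariant nets}\label{nets}
Let $d\ge3$ and $n=d-2$. We write points of Minkowski space as $a=(a^0,\ba)$ or as $a=(u,v,y)$, where $u=(a^0+a^1)/\sqrt2$, $v=(a^0-a^1)/\sqrt2$ and $y\in\RR^n$, so that $a\cdot a=2uv-|y|^2$. A {\bf wedge} is a Poincar\'e image of $W_1=\{u>0>v\}$. Let $\Poi$ be the double cover of the proper orthochronous Poincar\'e group. We fix $0<\lambda<1$ and let $G=\Poi\rtimes\ZZ$, where the generator of $\ZZ$ is the dilation $a\mapsto\lambda a$.

A {\bf scale covariant net} $(\A,U,\Om)$ assigns to each open double cone $O$ a von Neumann algebra $\A(O)$ on a separable Hilbert space $\H$, subject to the following conditions.
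\begin{enumerate}[(1)]
\item {\bf Isotony.} The map $O\mapsto\A(O)$ preserves inclusions.
\item {\bf Locality.} Algebras of spacelike separated double cones commute.
\item {\bf Covariance.} $U$ is a continuous unitary representation of $G$, and $\alpha_g=\Ad U(g)$ maps $\A(O)$ onto $\A(gO)$.
\item {\bf Positivity of energy.} $U(a)=e^{iP\cdot a}$, where $P$ has spectrum in $\overline V_+$.
\item {\bf Vacuum.} The unit vector $\Om$ is $U$-invariant and spans the translation invariant vectors.
\item {\bf Reeh-Schlieder property.} $\Om$ is cyclic for each $\A(O)$.
\end{enumerate}
For other open regions $X$, the algebra $\A(X)$ is generated by the $\A(O)$ with $O\subset X$. Two spacelike separated double cones can be separated by a wedge, so the {\bf dual net} is
\[
\A^\dual(O):=\A(O')'=\bigcap_{W\supset O}\A(W')'.
\]
The net is {\bf Haag dual} if $\A^\dual=\A$.

We write $H=P^0$, $\D=\bigcap_m D(H^m)$, $x(a)=\alpha_a(x)$ and $\hat f(p)=\int f(a)e^{ip\cdot a}da$. Scalar products are linear in the second entry. An element $x\in\A(O)$ is {\bf smooth} if it is localized in a double cone with closure in $O$ and $g\mapsto\alpha_g(x)$ is norm smooth on $\Poi$. Smooth elements preserve $\D$. Let $q$ be a real polynomial. A vector orthogonal to $q(P)x\Om$ for all smooth $x\in\A(O)$ lies in $\ker q(P)$, as one sees by smearing $x$ with test functions of small support and using (6). In particular, the vectors $x\Om$ with $x\in\A(O)$ smooth form a core for $H$.

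We shall use the following fact \cite[Section VIII.7]{RSI}. If self-adjoint operators $B_j$ converge to a self-adjoint operator $B$ pointwise on a core of $B$, then $e^{iB_j}\to e^{iB}$ strongly.

\subsection{Standard subspaces and free nets}\label{standard}
A closed real subspace $K$ of a Hilbert space is {\bf cyclic} if $K+iK$ is dense, and {\bf standard} if moreover $K\cap iK=\{0\}$. Its symplectic complement is $K'=\{\xi:\Im\<\xi,K\>=0\}$. A standard subspace is determined by its modular data $(\Delta,J)$, and $K'$ has the data $(\Delta^{-1},J)$. A unitary preserves $K$ if and only if it commutes with $\Delta$ and $J$. We need two further facts.
\begin{itemize}
\item (Borchers' theorem \cite{Borchers92,Longo08}.) If a unitary group $V(u)$ has positive generator and $V(u)K\subset K$ for $u\ge0$, then $\Delta^{it}V(u)\Delta^{-it}=V(e^{-2\pi t}u)$ and $JV(u)J=V(-u)$.
\item (\cite[Section 2]{LMR16}.) If $K_1,K_2$ are standard, the closed real span $K_1\otimes K_2$ of the product vectors is standard, with modular data $(\Delta_1\otimes\Delta_2,J_1\otimes J_2)$. Hence $(K_1\otimes K_2)'=K_1'\otimes K_2'$.
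\end{itemize}

Let $\F$ be the symmetric Fock space over a Hilbert space $\H_1$, with vacuum $\Om_\F$ and fields $\phi_\F(\xi)$ normalized by $\phi_\F(\xi)\Om_\F=\xi$. Put $R(K)=\{e^{i\phi_\F(\xi)}:\xi\in K\}''$. Then $R(K)'=R(K')$ and $\bigcap_iR(K_i)=R(\bigcap_iK_i)$ \cite{Araki63}, so $R(K)$ is a factor if $K\cap K'=\{0\}$. If $K$ is cyclic, $R(K)\Om_\F$ is a core for every $\phi_\F(\xi)$. Indeed, by differentiating Weyl vectors one sees that its graph closure contains all finite particle vectors over $K+iK$.

We also quote two theorems.
\begin{itemize}
\item (Fock criterion \cite[Theorem 5.2.14]{BR2}.) Consider a regular representation of the Weyl relations over a pre-Hilbert space, with annihilation operators $A(\zeta)$. Let $\mathcal N(\Psi)$ be the supremum of $\sum_j\|A(e_j)\Psi\|^2$ over finite orthonormal families. If $\mathcal N$ is finite on a dense set, the representation is a multiple of the Fock representation.
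\item (Ge-Kadison \cite[Theorem A]{GK96}.) If $R$ is a factor and $\M$ is a von Neumann algebra with $R\otimes1\subset\M\subset R\otimes\B(\K)$, then $\M=R\otimes\C$ for some von Neumann algebra $\C$ on $\K$.
\end{itemize}

\subsection{Massless particles}\label{particles}
The {\bf massless particle space} $\H_1$ is the closed span of the $G$-invariant closed subspaces of $\Om^\perp$ on which $\Poi$ acts irreducibly. For a double cone or wedge $X$ we put
\[
L(X)=\overline{\{x\Om:x=x^*\in\A(X)\}},\qquad K(X)=L(X)\cap\H_1 .
\]
The subspace $L(X)$ is standard in $\H$. The symplectic complement of $K(X)$ is always taken in $\H_1$. At this point $K(O)$ might be zero.

Besides the group $\Spin(n)$ of rotations of $y$, we use the boosts, the null rotations and one more element of $G$:
\begin{gather*}
\Lambda_t(u,v,y)=(e^tu,e^{-t}v,y),\qquad N_b(u,v,y)=(u+b\cdot y+\tfrac12|b|^2v,\;v,\;y+vb),\\
\theta(u,v,y)=(u,\lambda^2v,\lambda y).
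\end{gather*}
Here $\theta$ is the dilation composed with a boost. We write $p\cdot(u,0,y)=ru-k\cdot y$, and denote by $P_u$ the generator of $u$-translations, so that $0\le P_u\le\sqrt2H$.

\begin{lemma}\label{lm:front}
There are a Hilbert space $\kk$, a representation $\pi$ of $\Spin(n)$ on $\kk$ and a unitary $T$ commuting with $\pi$ such that the following hold.
\begin{enumerate}[(1)]
\item $\Om^\perp=L^2(\RR_+\times\RR^n,dr\,dk/r;\kk)$, where $g\in\Spin(n)$ acts by $\pi(g)\psi(r,g^{-1}k)$ and
\begin{align*}
U(u,0,y)\psi&=e^{i(ru-k\cdot y)}\psi(r,k),& U(N_b)\psi&=\psi(r,k-rb),\\
U(\Lambda_t)\psi&=\psi(e^tr,k),& U(\theta)\psi&=\lambda^{n/2}\,T\psi(r,\lambda k).
\end{align*}
\item Let $Q$ be the projection onto the closed span of the eigenvectors of $T$. Then $\H_1$ consists of the functions with values in $Q\kk$. It carries the massless finite helicity representation of $\Poi$ induced by $\pi|_{Q\kk}$.
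\item $\H_1$ contains every massless finite helicity representation of $\Poi$ which occurs in $U$ with finite multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
The spectral projections of distinct lightlike rays, with the origin removed, are mutually orthogonal and unitarily equivalent. Hence they vanish, and on $\Om^\perp$ the spectral measure of $(r,k)$ is carried by $r>0$. The elements $N_b\Lambda_t$ act simply transitively on this half-space, while $\theta$ and $\Spin(n)$ fix the point $(1,0)$. Thus (1) follows from Mackey's imprimitivity theorem \cite[Chapter 6]{Folland}.

The operators $U(u,0,y)$, $U(N_b)$, $U(\Lambda_t)$ act irreducibly on scalar functions. Therefore $P\cdot P=1\otimes m^2$ for an operator $m^2$ on $\kk$, and $Tm^2T^*=\lambda^2m^2$. The spectral measure of $m^2$ in an eigenvector of $T$ is finite and invariant under a nontrivial scaling, so it is concentrated at $0$.

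On the mass zero subspace, $U$ is induced from a representation on $\ker m^2$ of the stabilizer of the lightlike momentum $p_0$ with $(r,k)=(1,0)$. This stabilizer is $\bar N\rtimes(\Spin(n)\times\theta^\ZZ)$, where $\bar N\cong\RR^n$ is the opposite group of null rotations. The description (1) corresponds to the section $\sigma(p)=N_{k/r}\Lambda_{-\log r}$. Conjugation by $\theta$ rescales $\bar N$, so the same argument shows that $\bar N$ fixes the eigenvectors of $T$. Hence $Q\kk$ is a direct sum of irreducible $\Spin(n)$-modules on which $T$ is a scalar and $\bar N$ is trivial. Each of them induces a $G$-invariant subspace which is irreducible for $\Poi$.

Conversely, in such a subspace the mass is a single number and the spectrum of $\bar N$ is contained in a sphere. Both are invariant under a scaling, so both are zero. The fibre is then finite-dimensional and is spanned by eigenvectors of $T$. This proves (2). The isotypic component in (3) is $G$-invariant and has a finite-dimensional fibre as well.
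\end{proof}

\section{Free fields from the null plane}\label{null}
\subsection{Energy bounds}
We call $x\in\A(O)$ {\bf admissible} if $x=\partial_u^{\,d}x_0$ with $x_0=x_0^*\in\A(O)$ smooth. For real $g\in C_c^\infty(\RR^n)$ we write $x(g)=\int g(y)\,x(0,0,y)\,dy$. The next lemma is a lightlike version of the estimates of \cite{Buchholz90}. The constant $c$ depends on $x$ only.

\begin{lemma}\label{lm:bound}
If $x$ is admissible, then $\|x(g)(1+P_u)^{-1}\|\le c\|g\|_{L^2}$.
\end{lemma}
\begin{proof}
In this proof $\Pi_E$ is the spectral projection of $P_u$ for $[0,E]$. Suppose that a bounded operator $B$ lowers $P_u$ by at least $\e$, that is, $B\Pi_E=\Pi_{E-\e}B\Pi_E$ for all $E$, and that $\|[B,B^*]\|\le C$. Then
\[
\|\Pi_EB\|^2\le\|B\Pi_E\|^2+C\le\|\Pi_{E-\e}B\|^2+C.
\]
As $\Pi_E=0$ for $E<0$, iteration gives
\begin{equation}\label{eq:lower}
\|B\Pi_E\|^2\le\|B^*\Pi_E\|^2\le C(1+E/\e).
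\end{equation}

Choose a Schwartz function $f$ on $\RR$ such that $\hat f(r)=\int f(u)e^{iru}du$ is real, is supported in $[-4,-1]$ and satisfies $\sum_{l\in\ZZ}\hat f(2^{-l}r)=1$ for $r<0$. Put $B_l=\int f(s)\,x(2^{-l}s,0,0)\,ds$. This operator lowers $P_u$ by at least $2^l$. Since $x$ is smooth and is a $u$-derivative, $x=\sum_l(B_l+B_l^*)$ in norm. By the Cauchy-Schwarz inequality,
\[
\|[B_l(g),B_l(g)^*]\|\le C_l\|g\|_{L^2}^2,\qquad C_l:=\int\|[B_l(0,0,y),B_l^*]\|\,dy .
\]
By locality, $x_0(u,0,y)$ commutes with $x_0$ if $|y|^2>c(1+|u|)$. The remaining set of $y$ has volume at most $c(1+|u|)^{n/2}$, and the same holds for derivatives of $x_0$. For $l\le0$ we move the $d$ derivatives from $x_0$ to $f$ and obtain $C_l\le c\,2^{l(2d-n/2)}$. For $l>0$ we write $f$ as the derivative of a Schwartz function, move this derivative to $x$, and obtain $C_l\le c\,4^{-l}$. Now \eqref{eq:lower} yields
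\[
\|x(g)\Pi_E\|\le2\|g\|_{L^2}\sum_l\bigl(C_l(1+2^{-l}E)\bigr)^{1/2}\le c\|g\|_{L^2}(1+E)^{1/2}.
\]
The claim follows by summing over dyadic intervals of $E$.
\end{proof}

\subsection{Contraction to a lightlike segment}
For admissible $x$, let $\psi_x(r,k)$ be the function which represents $x\Om\in\Om^\perp$. It is smooth, because $x\Om$ is a smooth vector for the transitive group $\{N_b\Lambda_t\}$. The generators of $N_b$ are multiples of $r\partial_k$, and $\psi_x$ is $r^d$ times a smooth vector. So the $k$-derivatives of $\psi_x$ up to order $d$ are square integrable. By Sobolev's lemma, $k\mapsto\psi_x(\cdot,k)$ is a bounded continuous function with values in $L^2(\RR_+,dr/r;\kk)$. We put $\tau(x)=\psi_x(\cdot,0)$.

We say that $\xi\in\H_1$ is {\bf tame} in $O$ if there are self-adjoint $x_j\in\A(O)$ such that
\[
x_j\Om\to\xi,\qquad\sup_j\|x_j(1+H)^{-1}\|<\infty .
\]
For $\gamma\in[0,\pi]$, let $Q_\gamma$ be the spectral projection of $T$ for $\{e^{i\gamma},e^{-i\gamma}\}$. Then $\sum_\gamma Q_\gamma=Q$. We write $\hat g(k)=\int g(y)e^{-ik\cdot y}dy$.

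\begin{proposition}\label{pr:tame}
Let $x\in\A(O)$ be admissible, let $I$ be the closure of the range of $u$ on $O$, and let $g\in C_c^\infty(\RR^n)$ be real. Then the vector $\hat g\otimes Q_\gamma\tau(x)$ is tame in every double cone which contains $I\times\{0\}\times\supp g$.
\end{proposition}
\begin{proof}
Put $g_j(y)=\lambda^{jn/2}g(\lambda^jy)$ and consider the self-adjoint operators
\[
F_j=\alpha_{\theta^j}\bigl(x(g_j)\bigr)=\lambda^{-jn/2}\int g(y)\,\alpha_{\theta^j}(x)(0,0,y)\,dy .
\]
The regions $\theta^jO$ shrink to the segment $I\times\{0\}\times\{0\}$, so $F_j$ is localized in the given double cone for large $j$. The unitary $U(\theta)$ commutes with $P_u$, and $\|g_j\|_{L^2}=\|g\|_{L^2}$. Thus Lemma \ref{lm:bound} bounds $F_j(1+H)^{-1}$ uniformly in $j$. By Lemma \ref{lm:front},
\[
(F_j\Om)(r,k)=\hat g(k)\,T^j\psi_x(r,\lambda^jk),
\]
and dominated convergence gives $\|F_j\Om-\hat g\otimes T^j\tau(x)\|\to0$. By the mean ergodic theorem, $J^{-1}\sum_{j=J+1}^{2J}\cos(j\gamma)F_j\Om$ converges to $\hat g\otimes Q_\gamma\tau(x)$ or to half of it.
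\end{proof}

Let $\X(O)$ be the real span of the vectors $\hat f(P)\xi$, where $\xi$ is tame in some $O_0$ and $f\in C_c^\infty(\RR^d)$ is real, with $\int f=0$ and $\overline{O_0}+\supp f\subset O$. These vectors are tame in $O$, so $\X(O)\subset K(O)$. The space $\X(O)$ is stable under each $iP_\mu$, and $U(g)\X(O)=\X(gO)$ for $g\in G$. We put $\X(W)=\bigcup_{O\subset W}\X(O)$ and $\X=\bigcup_O\X(O)$.

\begin{lemma}\label{lm:total}
Let $O$ be a double cone. For each $r>0$, the vectors $\psi_x(r,0)$ with $x\in\A(O)$ admissible are total in $\kk$. Moreover, $\X(O)$ is total in $\H_1$.
\end{lemma}
\begin{proof}
Let $\omega\in\kk$ be orthogonal to all these $\psi_x(r,0)$, and let $\overline{O_0}\subset O$. The elements $N_b\Lambda_t$ near the identity map admissible elements of $\A(O_0)$ to admissible elements of $\A(O)$. Hence $\<\omega,\psi_x(\cdot)\>$ vanishes on a fixed neighborhood of $(r,0)$ for all admissible $x\in\A(O_0)$. These $\psi_x$ are total in $\Om^\perp=(\ker P_u)^\perp$ by Section \ref{nets}, so $\omega=0$.

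For the second claim we may assume that $0\in O$. Let $\zeta\in\H_1$ be orthogonal to $\X(O)$. Take $x$ admissible and localized near $0$, and take $f,g$ supported near $0$ with $\int f=0$. Then $\zeta$ is orthogonal to $U(a)\hat f(P)(\hat g\otimes Q_\gamma\tau(x))$ for small $a$, and by positivity of energy for all $a$. It follows that $\<\zeta(r,k),\psi_x(r,0)\>=0$ almost everywhere. Since $\psi_x$ is continuous, this holds at every Lebesgue point of $\zeta$, for all such $x$. Thus $\zeta=0$.
\end{proof}

\subsection{Commutation relations}
Let $\xi$ be tame in $O$, with a sequence $x_j$. If $z$ is smooth and localized spacelike to $O$, then $x_jz\Om\to z\xi$. The vectors $z\Om$ form a core for $H$, so $x_j$ converges pointwise on $D(H)$ to a symmetric operator $\phi(\xi)$ with
\[
\phi(\xi)z\Om=z\xi,\qquad\|\phi(\xi)(1+H)^{-1}\|<\infty .
\]
This formula shows that $\phi(\xi)$ depends only on $\xi$, that it is real linear in $\xi$, and that $\alpha_g(\phi(\xi))=\phi(U(g)\xi)$ for $g\in G$.

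\begin{proposition}\label{pr:ccr}
For $\xi\in\X(O)$, the operator $\phi(\xi)$ preserves $\D$ and is essentially self-adjoint on every core for $H$, and $e^{i\phi(\xi)}\in\A(O)$. For $\xi,\eta\in\X$ one has
\[
[\phi(\xi),\phi(\eta)]=2i\,\Im\<\xi,\eta\>\quad\text{on }\D .
\]
\end{proposition}
\begin{proof}
The derivatives of $a\mapsto\phi(U(a)\xi)$ are fields of the same kind, with $[iP_\mu,\phi(\xi)]=\phi(iP_\mu\xi)$. Hence $\phi(\xi)\D\subset\D$. By interpolation, the symmetric operator $\phi(iH\xi)$ is also bounded by a multiple of $1+H$ as a form. Essential self-adjointness follows from Nelson's commutator theorem \cite[Theorem X.37]{RSII}. Then $e^{ix_j}\to e^{i\phi(\xi)}$, so the limit belongs to $\A(O)$. Fields with spacelike separated localization commute on $\D$, since their approximants do.

Consider the bounded smooth function $\Phi(a)=[\phi(U(a)\xi),\phi(\eta)]\Om$. It has compact spatial support at each time. As $\H_1$ has mass zero,
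\[
U(b)\Phi(a-b)=[\phi(U(a)\xi),\phi(U(b)\eta)]\Om
\]
solves the wave equation in both $a$ and $b$. Writing $\Phi(a)=\int e^{ip\cdot a}\tilde\Phi(p)\,dp$, we get
\[
p^2\,\tilde\Phi(p)=0,\qquad(P-p)^2\,\tilde\Phi(p)=0 .
\]
Let $q\in\overline V_+\setminus\{0\}$. Since $d\ge3$, there is $\bp_1$ orthogonal to $\mathbf q$ with $2q^0|\bp_1|>q^2$. Then $(q-p)^2\ne0$ at both points $p=(\pm|\bp_1|,\bp_1)$. Let $\Pi$ be the spectral projection of $P$ for a small neighborhood of $q$. The two equations imply that $\Pi\tilde\Phi(p)$ vanishes for all $p^0$ when $\bp$ is near $\bp_1$. At a fixed time the spatial Fourier transform of $\Pi\Phi$ is entire, so $\Pi\Phi=0$. As $q$ was arbitrary, $\Phi(0)\in\CC\Om$.

Thus $[\phi(\xi),\phi(\eta)]-2i\,\Im\<\xi,\eta\>$ annihilates $\Om$, and hence also $z\Om$ for all smooth $z$ localized far away in a spacelike direction. It is skew-symmetric on $\D$ and vanishes on a dense subspace, so it is zero.
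\end{proof}

\subsection{Wedge duality for massless particles}
\begin{proposition}\label{pr:duality}
For every wedge $W$, the subspace $K(W)$ is standard in $\H_1$, and
\[
K(W)=\overline{\X(W)}=K(W')',\qquad K(W)\cap K(W')=\{0\}.
\]
\end{proposition}
\begin{proof}
We may take $W=W_1$. If $\xi$ is tame in a double cone with closure in $W$, then $\xi\in\overline{\X(W)}$. Indeed, $\hat f(P)(\xi-U(a)\xi)\in\X(W)$ for $f$ of small support and $a=(0,0,y)$. Now let $y\to\infty$, so that $U(a)\xi\to0$ weakly, and let $f$ tend to the delta function.

Let $\kappa\subset L^2(\RR_+,dr/r;Q\kk)$ be the closed real span of the $Q\tau(x)$ with $x$ admissible and localized in $W$. Let $K_+$ be the closed real span of the vectors $\hat g\otimes\omega$ with $g$ real and $\omega\in\kappa$. Proposition \ref{pr:tame} and a translation by $(0,-\e,0)$, with $\e\to0$, give $K_+\subset\overline{\X(W)}$. In particular $\kappa\cap i\kappa=\{0\}$. The subspace $\kappa$ is invariant under the boosts, under $\pi$, and under $e^{iru}$ for $u\ge0$. A vector $\omega$ orthogonal to $\kappa$ therefore satisfies $\<\omega(r),\psi_x(r,0)\>=0$ almost everywhere for each such $x$, and it vanishes by Lemma \ref{lm:total}. So $\kappa$ is standard.

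The boosts and the operators $e^{iru}$ act irreducibly on $L^2(\RR_+,dr/r)$, and the modular data of $\kappa$ commute with the boosts. By Borchers' theorem, $\Delta_\kappa^{it}$ is the boost $\Lambda_{-2\pi t}$ tensored with a unitary group $Z^{it}$ on $Q\kk$, and $J_\kappa$ is complex conjugation tensored with an antiunitary involution $j$. The pair $(Z,j)$ commutes with $\pi$ and is the modular data of a standard subspace $\cc\subset Q\kk$. Consequently $K_+=K_0\otimes\cc$. Here $K_0$ is the standard subspace of the scalar massless representation $U_0$ with modular data
\[
\Delta_0^{it}=U_0(\Lambda_{-2\pi t}),\qquad(J_0\psi)(r,k)=\overline{\psi(r,-k)}.
\]

Let $e\in\RR^n$ be a unit vector, let $s_k$ denote the reflection of $\RR^n$ along $k$, and let $\rho\in\Poi$ cover the rotation $(u,v,y)\mapsto(v,u,s_ey)$. Then $\rho W=W'$. The operator $U_0(\rho)$ inverts the boosts and commutes with $J_0$, so $U_0(\rho)K_0=K_0'$. On $\H_1$ we have $U(\rho)=(U_0(\rho)\otimes1)\,\pi(w)$, where $\pi(w)$ is multiplication by $\pi(w(p))$ and $w(p)$ is the $\Spin(n)$-component of $\sigma(\rho p)^{-1}\rho\,\sigma(p)$.

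To compute $w$, note that $\sigma(p)$ sends $(0,0,y)$ to $(k\cdot y/r,0,y)$, and that $\rho$ sends this vector to $(0,k\cdot y/r,s_ey)$. We remove the $v$-component by subtracting a multiple of $\rho p=(r,|k|^2/2r,s_ek)$. The resulting transverse component is $s_es_ky$. So $w(p)$ covers $s_es_k$. By continuity it does not depend on $r$, and
\[
w(-k)=(-1)\,w(k),
\]
where $-1\in\Spin(n)$ is the rotation by $2\pi$. For $n\ge2$ this holds because $w(k)=\pm e\,k/|k|$ in the Clifford algebra with a constant sign. For $n=1$ it follows from $w(-k)w(k)=\rho^2=-1$.

The operator $\pi(-1)$ commutes with all the data, so we may treat its two eigenspaces separately. Multiplication by $\pi(w)$ commutes with $\Delta_0\otimes Z$. It commutes with $J_0\otimes j$ where $\pi(-1)=1$, and anticommutes with it where $\pi(-1)=-1$. Thus $U(\rho)K_+$ equals $K_0'\otimes\cc$ in the first case and $K_0'\otimes i\cc$ in the second. By locality, $U(\rho)K_+\subset K_+'$. Scalar products between $K_0$ and $K_0'$ are real and not all zero. In the second case it follows that $i\|\omega\|^2$ is real for $\omega\in\cc$, so this eigenspace is zero. In the first case it follows that $\cc\subset\cc'$. Then the Tomita operator of $\cc$ is isometric, so $Z=1$ and $\cc=\cc'$. Hence $U(\rho)K_+=K_+'$, and
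\[
K_+\subset\overline{\X(W)}\subset K(W)\subset K(W')'\subset(U(\rho)K_+)'=K_+ .
\]
Finally $K_+\cap K_+'=\{0\}$, because the boosts have no invariant vector in $\H_1$.
\end{proof}

In particular, $\X(W)+\X(W')$ is dense in $\H_1$. The proof also shows that the particles have integer spin and that the modular group of $K(W)$ is given by the boosts.

\section{Decoupling}\label{decoupling}
We must show that the fields $\phi(\xi)$ act on all of $\H$ in a multiple of the Fock representation. Positivity of energy is not enough for this, since it allows infinitely many particles of very low energy.

\subsection{Annihilation operators}
From now on $\Pi_E$ is the spectral projection of $H$ for $[0,E]$, and we put $\D_0=\bigcup_E\Pi_E\H$ and $h=H|_{\H_1}$. For $\xi\in\X$ and a Schwartz function $f$, let $\phi_\xi(f)=\int f(a)\phi(U(a)\xi)\,da$.

Let $\Y_\e$ be the complex span of the vectors $\hat f(P)\xi$ with $\xi\in\X$ and $\hat f\in C_c^\infty(\{p^0>\e\})$, and let $\Y=\bigcup_{\e>0}\Y_\e$. The space $\Y_\e$ is translation invariant and is dense in the spectral subspace $h>\e$. We set
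\[
A^*(\hat f(P)\xi)=\phi_\xi(f),\qquad A(\hat f(P)\xi)=\phi_\xi(\bar f),
\]
and extend $A^*$ linearly and $A$ antilinearly. These operators preserve $\D_0$. For $\zeta\in\Y_\e$, the operator $A(\zeta)$ lowers the energy by at least $\e$, and $A^*(\zeta)$ raises it by a bounded amount. By Proposition \ref{pr:ccr} their commutators are scalars, which can be read off from the vacuum:
\[
[A(\zeta),A^*(\zeta')]=\<\zeta,\zeta'\>,\qquad[A(\zeta),A(\zeta')]=0 .
\]

The definition does not depend on how $\zeta$ is written as a sum. Indeed, let $B$ be the annihilation operator of a sum which represents $0$. Then $[B,B^*]=0$, so $\|B\Psi\|^2\le\|\Psi\|\,\|B^*B\Psi\|=\|\Psi\|\,\|B^2\Psi\|$ on $\D_0$. Every vector of $\D_0$ is annihilated by a power of $B$, and hence by $B$.

Choose an orthonormal basis $e_1,e_2,\ldots\in\Y_\e$ of the spectral subspace $h>\e$, and define
\[
\bA_\e\Psi=\sum_je_j\otimes A(e_j)\Psi\in\H_1\otimes\H .
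\]

\begin{lemma}\label{lm:number}
The map $\bA_\e$ is well defined on $\D_0$ and extends to $D(H)$. It intertwines $U(a)$ with $U(a)\otimes U(a)$, and
\[
\|\bA_\e\Psi\|^2\le\e^{-1}\<\Psi,H\Psi\>,\qquad\|(h\otimes1)\bA_\e\Psi\|^2\le2\|H\Psi\|^2 .
\]
\end{lemma}
\begin{proof}
Let $N=\sum_jA^*(e_j)A(e_j)$, summed over finitely many $j$. Let $S(E)$ be the supremum of $\<\Psi,N\Psi\>$ over unit vectors in $\Pi_E\H$. It is finite by the energy bounds, and it is zero for $E<\e$. For such a vector,
\[
\<\Psi,N\Psi\>^2\le\|N\Psi\|^2=\<\Psi,N\Psi\>+\sum_{i,j}\|A(e_i)A(e_j)\Psi\|^2\le(1+S(E-\e))\<\Psi,N\Psi\>.
\]
Hence $S(E)\le E/\e$, and $\|\bA_\e\Pi_E\|^2\le E/\e$. The identity
\[
\<\zeta\otimes\Phi,\bA_\e\Psi\>=\<\Phi,A(\zeta)\Psi\>,\qquad\zeta\in\Y_\e,
\]
gives the intertwining property. It also shows that $\bA_s\Psi$, for $s>\e$, is the part of $\bA_\e\Psi$ with $h>s$. Now $\bA_\e^*\bA_\e$ commutes with $H$, so $\bA_\e^*\bA_\e\le\e^{-1}H\,1_{[\e,\infty)}(H)$. This gives the first bound. The second follows from $\|(h\otimes1)\bA_\e\Psi\|^2\le\int_0^\infty2s\|\bA_s\Psi\|^2ds$.
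\end{proof}

The lemma implies
\[
\|A(\zeta)\Psi\|\le\sqrt2\,\|h^{-1}\zeta\|\,\|H\Psi\|,\qquad\|A^*(\zeta)\Psi\|^2=\|A(\zeta)\Psi\|^2+\|\zeta\|^2\|\Psi\|^2.
\]
The space $\Y$ is a core for $h^{-1}$. So $A(\zeta)$ and $A^*(\zeta)$ extend to operators on $D(H)$ for all $\zeta\in D(h^{-1})$, and they depend continuously on $\zeta$ in the graph norm.

\begin{lemma}\label{lm:split}
If $\xi\in\X$, then $\xi\in D(h^{-1})$ and $\phi(\xi)=A(\xi)+A^*(\xi)$ on $D(H)$.
\end{lemma}
\begin{proof}
Let $\xi=\hat f(P)\xi_0$ with $\xi_0$ tame and $\int f=0$. Since $\hat f(0)=0$, we have $\xi\in D(h^{-1})$. Take a real even $\chi\in C_c^\infty(\RR^d)$ equal to $1$ near $0$, and put $\hat f_j(p)=\chi(p/j)-\chi(jp)$. Then $f*f_j\to f$ in $L^1$, again because $\int f=0$. Hence $\phi_\xi(f_j)\to\phi(\xi)$ on $D(H)$. By the wave equation, $\phi_\xi(f_j)$ depends only on the values of $\hat f_j$ near the light cone. There $\hat f_j$ is the sum of a function in $C_c^\infty(\{p^0>0\})$ and its reflection. So $\phi_\xi(f_j)=A(\zeta_j)+A^*(\zeta_j)$ with $\zeta_j=\hat f_j(P)\xi\in\Y$, and $\zeta_j\to\xi$ in $D(h^{-1})$.
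\end{proof}

We may therefore write $\phi(\zeta)=A(\zeta)+A^*(\zeta)$ for every $\zeta\in D(h^{-1})$.

\subsection{Local operators create finitely many particles}
Fix a smooth $z=z^*\in\A(O)$, where $O=\{|a^0|+|\ba|<\ell/2\}$, and put $\Psi=z\Om$. By Lemma \ref{lm:number}, the limits
\[
\Xi_\mu=\lim_{\e\to0}(iP_\mu\otimes1)\bA_\e\Psi
\]
exist in $\H_1\otimes\H$. The key point is that $\Xi_\mu$ is localized in each tensor factor separately.

\begin{lemma}\label{lm:twotime}
If the wedges $W$ and $\tilde W$ both contain $\overline O$, then $\Xi_\mu\in K(W)\otimes L(\tilde W)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:comm}
i[\phi(iP_\mu\eta),z]\Om\in L(\tilde W)\qquad\text{for all }\eta\in D(h).
\end{equation}
If $\eta\in\X(\tilde W)$, the vector is a limit of vectors $i[x_j,z]\Om$ with $x_j=x_j^*\in\A(\tilde W)$. If $\eta\in\X$ is localized spacelike to $O$, the vector is zero. Choose a wedge $W_0\supset\overline O$ whose closure lies in $\tilde W$. Then \eqref{eq:comm} holds for $\eta=\hat f(P)\eta_0$, where $f$ is real with small support and $\eta_0\in\X(W_0)+\X(W_0')$. These $\eta_0$ are dense in $\H_1$ by Proposition \ref{pr:duality}, so the vectors $\eta$ are dense in $D(h)$ for the graph norm. The left-hand side of \eqref{eq:comm} is continuous in that norm, which proves \eqref{eq:comm}.

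Now let $\eta\in\X(W')$ and $\Phi\in L(\tilde W)'$, and put $\zeta=-iP_\mu\eta\in\X(W')$. Then $\<\eta\otimes\Phi,\Xi_\mu\>=\<\Phi,A(\zeta)z\Om\>$, and
\[
2A(\zeta)z\Om=[\phi(\zeta),z]\Om+i[\phi(i\zeta),z]\Om .
\]
The first term vanishes by locality. The second lies in $L(\tilde W)$, by \eqref{eq:comm} applied to $-i\eta$. So $\<\eta\otimes\Phi,\Xi_\mu\>$ is real. By Proposition \ref{pr:duality}, this means that $\Xi_\mu$ belongs to $(K(W)'\otimes L(\tilde W)')'=K(W)\otimes L(\tilde W)$.
\end{proof}

\begin{proposition}\label{pr:soft}
For every $E$, one has $\sup_\e\|\bA_\e\Pi_Ez\Om\|<\infty$.
\end{proposition}
\begin{proof}
In this proof $C$ denotes constants which depend only on $z$ and $\ell$. Let $X=\{a:|\ba|>|a^0|+\ell\}$. This set is connected, as $d\ge3$. For $a\in X$ there is a wedge $W$ with $\overline O\subset W$ and $\overline O+a\subset W'$. By Lemma \ref{lm:twotime} and locality,
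\begin{equation}\label{eq:real}
\<\Xi_\mu,(U(a)\otimes U(b))\,\Xi_\nu\>\in\RR\qquad\text{for all }a,b\in X .
\end{equation}

Define a complex measure $m_b$ on the forward light cone, with the origin removed, by
\[
m_b(S)=\<\bA_\e\Psi,(1_S(P)\otimes U(b))\bA_\e\Psi\>\qquad\text{for }S\subset\{p^0>\e\}.
\]
By Lemma \ref{lm:number}, $\int(p^0)^2\,d|m_b|\le C$. Fix $b\in X$ and consider
\[
F(a)=\Im\int(e^{ip\cdot a}-1-ip\cdot a)\,dm_b(p).
\]
This is a $C^2$ solution of the wave equation. Its second derivatives are bounded by $C$, and by \eqref{eq:real} they vanish on $X$. So $F$ agrees on $X$ with an affine function. After subtracting this function, we obtain a solution whose Cauchy data $F_0,F_1$ at time zero are supported in $|\ba|\le\ell$ and are bounded by $C$. Comparing positive frequency parts, we find
\[
dm_b=(2\pi)^{1-d}\Bigl(i\tilde F_0(\bp)+\frac{\tilde F_1(\bp)}{|\bp|}\Bigr)d\bp,\qquad\tilde F_j(\bp)=\int F_j(\ba)e^{i\bp\cdot\ba}d\ba .
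\]
Therefore $|m_b|(\{p^0\le2\delta\})\le C\delta^{d-2}\le C\delta$ for $\delta\le1$, uniformly in $b\in X$.

Let $\Theta_\delta$ be the part of $\bA_\delta\Psi$ with $\delta<h\le2\delta$, and put $M_\delta(b)=\<\Theta_\delta,(1\otimes U(b))\Theta_\delta\>$. We have just seen that $|M_\delta|\le C\delta$ on $X$. By positivity of energy and Lemma \ref{lm:number}, $M_\delta$ is holomorphic in the forward tube, is continuous on its closure, and is bounded there by $C/\delta$. Consider the curve
\[
b(t)=\beta(\sinh t,\cosh t,0,\ldots,0),\qquad0\le\Im t\le\pi,
\]
written in the coordinates $(a^0,\ba)$. It lies in the closed tube, and $b(i\pi/2)=(i\beta,\mathbf 0)$. For real $t$ with $|t|<\log(\beta/\ell)$, the points $b(t)$ and $b(t+i\pi)=-b(t)$ belong to $X$. Choose $\beta$ so large that this part of the boundary of the strip has harmonic measure at least $3/4$ at $i\pi/2$. The two-constants theorem gives
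\[
\<\Theta_\delta,(1\otimes e^{-\beta H})\Theta_\delta\>\le C\,\delta^{3/4}\delta^{-1/4}=C\delta^{1/2}.
\]
Summing over $\delta=2^{-j}$, we see that $\|(1\otimes e^{-\beta H/2})\bA_\e\Psi\|$ is bounded as $\e\to0$. Finally, $\bA_\e\Pi_E\Psi$ is the part of $\bA_\e\Psi$ with total energy at most $E$. Its norm is at most $e^{\beta E/2}\|(1\otimes e^{-\beta H/2})\bA_\e\Psi\|$.
\end{proof}

\subsection{The free subnet and the tensor product decomposition}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $(\A,U,\Om)$ be a scale covariant net in dimension $d\ge3$, and let $\F$ be the Fock space over its massless particle space $\H_1$. There is a factorization
\[
\H=\F\otimes\K,\qquad\Om=\Om_\F\otimes\Om_\K,\qquad U=\Gamma(U|_{\H_1})\otimes U_\K,
\]
where $\Gamma$ denotes second quantization and $\xi\in\H_1$ corresponds to $\xi\otimes\Om_\K$, with the following properties.
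\begin{enumerate}[(1)]
\item For every double cone $O$, the subspace $K(O)$ is standard in $\H_1$, and
\[
\A^\free(O):=R(K(O))\otimes1\subset\A(O).
\]
Thus $\A^\free$ is a covariant free subnet which generates all of $\H_1$.
\item For every wedge $W$, there is a von Neumann algebra $\C(W)$ on $\K$ such that $\A(W)=R(K(W))\otimes\C(W)$.
\item The dual net is a tensor product:
\[
\A^\dual(O)=R\Bigl(\bigcap_{W\supset O}K(W)\Bigr)\otimes\bigcap_{W\supset O}\C(W')'.
\]
If $\A$ is Haag dual, the first factor is $R(K(O))$.
\item Let $B$ be a self-adjoint operator affiliated with some $\A(W)$, such that $\Om\in D(B)$ and $B\Om\in\H_1$. Then $B=\phi_\F(B\Om)\otimes1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\zeta\in\Y_\e$ and $\Psi\in\D_0$. Lemma \ref{lm:number} gives $\|\phi(\zeta)\Pi_E\|\le2\|\zeta\|(1+E/\e)^{1/2}$, and hence $\|\phi(\zeta)^m\Psi\|\le c^m\sqrt{m!}$. So the invariant domain $\D_0$ consists of entire analytic vectors. The closures of the $\phi(\zeta)$, $\zeta\in\Y$, are then self-adjoint, and their exponentials satisfy the Weyl relations. The number form is $\mathcal N(\Psi)=\sup_\e\|\bA_\e\Psi\|^2$. By Proposition \ref{pr:soft} it is finite on the span of the vectors $\Pi_Ez\Om$, which is dense. The Fock criterion now gives $\H=\F\otimes\K$, with $\phi(\zeta)=\phi_\F(\zeta)\otimes1$ for $\zeta\in\Y$. As $A(\zeta)\Om=0$ and $A^*(\zeta)\Om=\zeta$, the vacuum and $\H_1$ have the stated form.

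Let $\xi\in\X$, and take $\zeta_j\in\Y$ as in the proof of Lemma \ref{lm:split}. Then $\phi(\zeta_j)\to\phi(\xi)$ on $\D_0$, which is a core for $\phi(\xi)$. Since also $\zeta_j\to\xi$, we get $e^{i\phi(\xi)}=e^{i\phi_\F(\xi)}\otimes1$. The space $\X$ is dense in $\H_1$, so these operators generate $\B(\F)\otimes1$. On this algebra $U(g)$ and $\Gamma(U(g)|_{\H_1})\otimes1$ implement the same automorphism. Hence $U$ factorizes.

We prove (2) first. By Propositions \ref{pr:ccr} and \ref{pr:duality}, $R(K(W))\otimes1\subset\A(W)$, and the same holds for $W'$. Locality gives
\[
R(K(W))\otimes1\subset\A(W)\subset R(K(W'))'\otimes\B(\K)=R(K(W))\otimes\B(\K).
\]
The algebra $R(K(W))$ is a factor by Proposition \ref{pr:duality}, so the theorem of Ge and Kadison applies.

It follows that $\A(W)'=R(K(W'))\otimes\C(W)'$, and $\Om_\K$ is cyclic for $\C(W)'$. By Section \ref{standard}, $\A(W)'\Om$ is therefore a core for every $\phi_\F(\xi)\otimes1$. If $\xi\in K(W)$, this operator is affiliated with $\A(W)$, so it maps $x'\Om$ to $x'\xi$ for $x'\in\A(W)'$.

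In (4) we have $B\Om\in L(W)\cap\H_1=K(W)$. Thus $B$ agrees with $\phi_\F(B\Om)\otimes1$ on a core of the latter, and the two self-adjoint operators coincide.

For (1), let $\xi\in K(O)$ and choose self-adjoint $x_j\in\A(O)$ with $x_j\Om\to\xi$. If $W\supset O$, then $x_j\to\phi_\F(\xi)\otimes1$ on the core $\A(W)'\Om$. Hence $e^{i\phi_\F(\xi)}\otimes1=\lim_je^{ix_j}\in\A(O)$. The subspace $K(O)$ is cyclic by Lemma \ref{lm:total}, and it is standard because it is contained in $L(O)$.

The formula in (3) follows from (2) by taking commutants and intersections. If $\A$ is Haag dual, it shows that $\bigcap_{W\supset O}K(W)\subset L(O)$, so this intersection equals $K(O)$.
\end{proof}

\subsection{Conformal nets}
A conformal net need not be Haag dual on Minkowski space, but its local algebras factorize nevertheless. We use the definition of \cite{BGL93,Tanimoto14}, on a separable Hilbert space. The representation $U$ then extends to the universal cover of the conformal group, and each $\A(O)$ equals $\alpha_g(\A(W_1))$ for some conformal transformation $g$ \cite{BGL93}.

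\begin{corollary}\label{cr:conformal}
Let $(\A,U,\Om)$ be a conformal net in four dimensions. Then $\H_1$ is the whole mass zero subspace of $\Om^\perp$, the factorization of $U$ extends to the conformal group, and
\[
\A(O)=R(K(O))\otimes\C(O)
\]
for a conformal net $\C$ on $\K$. This holds for any helicities and any multiplicities.
\end{corollary}
\begin{proof}
We decompose $U$ into the irreducible representations classified by Mack \cite{Mack77}. Only the trivial one has translation invariant vectors, so the net is scale covariant. The massless ones form a countable family and remain irreducible for $\Poi$. The other nontrivial ones have no vectors of mass zero. Hence $\H_1$ is the mass zero subspace of $\Om^\perp$, and it is conformally invariant.

Let $g$ be a special conformal transformation whose parameter lies in the edge of $W_1$. It divides $u$ and $v$ by a function of the form $1+2b\cdot y+|b|^2(|y|^2-2uv)$, which is positive where $uv<0$. So $g$ preserves both $W_1$ and $W_1'$. By Theorem \ref{th:main}(4),
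\[
\alpha_g(\phi_\F(\xi)\otimes1)=\phi_\F(U(g)\xi)\otimes1\qquad\text{for }\xi\in K(W_1)\cup K(W_1').
\]
The corresponding Weyl operators generate $\B(\F)\otimes1$, so $U(g)$ factorizes. These $g$ generate the conformal group together with $\Poi$. The decomposition of $\A(O)$ now follows from that of $\A(W_1)$ by covariance.
\end{proof}

By Theorem \ref{th:main}(4), the asymptotic fields of \cite{Tanimoto14} are fields $\phi_\F(\xi)\otimes1$. So for conformal nets $\A^\free$ is the free subnet constructed there.

\section{Two counterexamples}\label{examples}
Both examples exist in every dimension $d\ge3$ and are covariant under all dilations.

\begin{proposition}\label{pr:ex1}
There is a scale covariant net whose mass zero subspace in $\Om^\perp$ is an infinite multiple of the scalar representation, and meets each $L(O)$ only in $0$. In particular, no free subnet generates this subspace.
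\end{proposition}
\begin{proof}
Consider the Hilbert space $L^2(\RR\times\partial V_+,ds\,d\bp/|\bp|)\oplus L^2(\RR\times V_+,ds\,dp)$, with the scalar action of $\Poi$. For real $f\in C_c^\infty(\RR\times\RR^d)$ put
\[
\xi_f=\hat f(s,p)|_{\partial V_+}\oplus e^s\hat f(s,p)|_{V_+},
\]
where the Fourier transform is taken in the spacetime variable. Let $S(O)$ be the closure of the set of $\xi_f$ with $\supp f\subset\RR\times O$. The net $\A(O)=R(S(O))$ is that of a generalized free field, so it is local and has the Reeh-Schlieder property. The unitaries
\[
\psi_0\oplus\psi_1\longmapsto\mu^{n/2}\psi_0(s-\log\mu,\mu p)\oplus\mu^{d/2}\psi_1(s-\log\mu,\mu p),\qquad\mu>0,
\]
map $S(O)$ onto $S(\mu O)$ and implement the dilations. The mass zero subspace of $\Om^\perp$ is the first summand.

A one-particle vector in $L(O)$ is symplectically orthogonal to $S(O)'$, so it lies in $S(O)$. Suppose then that $\xi_{f_j}\to\zeta\oplus0$ with $\supp f_j\subset\RR\times O$, and fix $E>0$. Functions $F(p^0)$ whose Fourier transform is supported in a fixed bounded interval satisfy
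\[
\sup|F|^2\le C\int_{|p^0|>E}|F|^2\,dp^0,
\]
because the product of the cutoffs in the two conjugate variables is compact and has norm less than $1$. We apply this to $\hat f_j(s,\cdot,\bp)$ and integrate over $|s|,|\bp|<E$. As $f_j$ is real, the integral of $|\hat f_j(s,|\bp|,\bp)|^2$ over this set is bounded by a constant times the squared norm of the second component of $\xi_{f_j}$. This tends to $0$, so $\zeta=0$.
\end{proof}

In this example the dilations act on the multiplicity space with continuous spectrum, and $\H_1=\{0\}$.

\begin{proposition}\label{pr:ex2}
There is a scale covariant net with exactly one massless particle species, which is scalar, such that no $\A(O)$ is a tensor product with respect to $\H=\F\otimes\K$.
\end{proposition}
\begin{proof}
Let $\varphi$ be the free massless scalar field on $\F$, with local algebras $R(O)$. Let $\K$ be the Fock space over $L^2(\RR\times V_+,ds\,dp)$. Let $\C(O)$ be generated by the Weyl operators of the vectors $\hat f|_{V_+}$ with $f\in C_c^\infty(\RR\times O)$ real. We let the dilation by $\mu$ act also on the variable $s$, by $s\mapsto\mu^{-n/2}s$. Let $e^{itS}$ be the second quantized translations of $s$.

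The shift $\varphi\mapsto\varphi+t$ is implemented on each $R(O)$ by a Weyl operator. Together with $\Ad e^{itS}$ it defines automorphisms $\beta_t$ of $R(O)\otimes\C(O)$. They commute with $\Poi$, and the dilation by $\mu$ conjugates $\beta_t$ to $\beta_{\mu^{-n/2}t}$. Thus the fixed point algebras $\A(O)=(R(O)\otimes\C(O))^\beta$ form a local covariant net.

Choose a real $f$ supported in $O$ with $\int f=1$, and a double cone $O_0\subset O$ spacelike to $\supp f$. Put $V=\exp(-i\varphi(f)\otimes S)$. For $z\in\C(O)$, the operator $V(1\otimes z)V^*$ is the function $t\mapsto e^{-itS}ze^{itS}$ of $\varphi(f)$, so it belongs to $\A(O)$. If $f_0$ is real and supported in $O_0$ with $\int f_0=0$, then $e^{i\varphi(f_0)}\otimes1$ belongs to $\A(O)$ and commutes with $V$. Since $V\Om=\Om$, the space $\A(O)\Om$ contains the vectors $V(e^{i\varphi(f_0)}\Om_\F\otimes z\Om_\K)$, which are total. So $\A$ has the Reeh-Schlieder property.

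The space $\H_1$ is the one-particle space of $\varphi$. By Theorem \ref{th:main}(4), applied to the fields $\varphi(f_0)$ with $\int f_0=0$, the factorization of that theorem is the given one. Suppose that $\A(O)=\M_1\otimes\M_2$. Then $1\otimes\M_2$ is fixed by $\beta$, so $\M_2$ commutes with $S$ and $\A(O)\Om\subset\ker(1\otimes S)$. This contradicts the cyclicity of $\Om$.
\end{proof}

\section{Open problems}\label{open}
Proposition \ref{pr:ex1} shows that mass zero states outside $\H_1$ need not come from a subnet of $\A$. We have not decided whether they always split off from the wedge algebras. With a single dilation this would be a very strong statement. Every Poincar\'e covariant net is a factor of a scale covariant one, namely the infinite tensor product of its copies rescaled by the powers of $\lambda$. A positive answer would therefore exclude interacting massless particles altogether. We do not expect a positive answer for continuous dilations either, but we have no counterexample.

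We have treated local nets, in which massless particles turned out to have integer spin. Massless fermions require graded-local nets, and we have not carried out that extension.

If the net is Haag dual or conformal, the projection of $L(O)$ onto $\H_1$ is equal to $K(O)$, as a consequence of the factorization. It would be interesting to know whether this is true for every scale covariant net.

\end{document}
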